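\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Two-electron scattering in the infrared-regular massless Nelson model.
An elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dybalski and Pizzo on the
existence and clustering of two-electron scattering states in the infrared-regular
massless Nelson model at weak coupling. By integrating in time before estimating, we
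make Cook's method work with ground states that are merely Lipschitz continuous in the
total momentum. This regularity follows from the pull-through formula and one resolvent
identity, without multiscale analysis. The infrared cut-off in the approximating vectors
may be removed at any rate, or omitted altogether, as Dybalski and Pizzo conjectured.
\end{abstract}

\section{Introduction and results}

A particle coupled to a quantized field carries a cloud of virtual bosons. To describe
a collision of two such particles, one has to combine two dressed states into a single
vector and show that the clouds decouple at large times. Haag-Ruelle theory
\cite{Ha58,Ru62} provides a scheme for this. It was adapted to Nelson-type models by
Albeverio \cite{Al73} for massive bosons, and by Fr\"ohlich, in unpublished notes
described in \cite{DP1}, for a fixed infrared cut-off.

The massless, infrared-regular model was settled by Dybalski and Pizzo \cite{DP1}.
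Their proof uses bounds on two derivatives of all photon wave functions of the dressed
electron. These bounds take up two further papers \cite{DP2,DP3} and rest on the
multiscale method of \cite{Pi03}. The later constructions of atom-electron states
\cite{DP4} and of infraparticle states \cite{BDG} rely on the same bounds. It is remarked
in \cite{DP2} that the spectral analysis can probably be simplified in the
infrared-regular case. Here we simplify both the spectral and the scattering part. Let us
describe the argument informally.

Let $\psi_P$ be the ground state at total momentum $P$, with energy $E_P$. Let
$\hat\eta^*(h)$ create the wave packet $\int^\oplus h(P)\psi_P\,dP$, and put
$h_t=e^{-itE}h$. We are interested in the limit of
\begin{equation}\label{intro}
e^{itH}\hat\eta^*(h_{1,t})\hat\eta^*(h_{2,t})\Omega,\qquad t\to\infty .
\end{equation}
In \cite{DP1} the operators $\hat\eta^*$ carry a time-dependent infrared cut-off, and the
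convergence of (\ref{intro}) itself is left as a conjecture. Our proof has three parts.

First, multiplying two photon clouds costs at most a factor $2^{N/2}$, where $N$ is the
photon number, and the ground states have exponential moments of $N$. Hence the cut-off
can be removed uniformly in time. Clustering can then be checked on coherent states, so
there are no contractions to count.

Second, the time derivative of (\ref{intro}) is an oscillatory integral over the momentum
$k$ of one exchanged photon. Its amplitude has size $|k|^{2\alpha-2}$, where $\alpha>0$ is
the infrared exponent. One integration by parts gives only $O(1/t)$, which is why a second
derivative appears in \cite{DP1}. We instead apply the Plancherel theorem in $t$ along
parallel lines in $k$-space. A line at distance $|y|$ from the origin contributes
$O(|y|^{2\alpha-2})$ to Cook's integral, and this is integrable over $y\in\R^2$. One
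derivative is enough for this estimate.

Third, we bound that derivative. Differentiating the pull-through formula produces a term
with two resolvents, which looks too singular by a factor $|k|^{-1}$. This is the obstacle
pointed out in the introduction of \cite{DP1}. We estimate the term by
$\|\nabla\psi_P\|$ itself. The result is an inequality of the form
$\|\nabla\psi_P\|\le c\eps(1+\|\nabla\psi_P\|)$ with $\eps$ small, which also yields the
convexity of $E$.

Several ingredients are borrowed. The approximating vectors and the use of Cook's method
\cite{Co57} are as in \cite{DP1}. The pull-through bound on the wave functions is due to
Fr\"ohlich \cite{Fr73,Fr74}, and the use of the vacuum overlap to prove simplicity is
familiar from \cite{BFS}. The identification operator comes from \cite{HS95,DG99}, and the
weighted Cauchy-Schwarz step in Section~\ref{sec:phase} is Carlson's inequality
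\cite{Ca34}. Existence of the ground states and convexity of $E$ are known; see
\cite{Fr73,Fr74,Pi03,HHS} and \cite{AH12,DP2}, respectively. For a model of a neutral atom,
analyticity in $P$ is proved in \cite{FFS}. We prove everything we need, apart from
textbook facts about Fock space, Fourier transforms and perturbation theory. Unlike the
spectral estimates of \cite{DP2,DP3}, ours do not extend to $\alpha=0$.

The model and the results are stated in the rest of this section. Section~\ref{sec:main}
reduces the scattering theorem to two propositions. These are proved in
Section~\ref{sec:products}, using one lemma from Section~\ref{sec:phase}.
Section~\ref{sec:spectral}, which is independent of the scattering argument, contains the
spectral analysis. Two domain questions are settled in the appendix.

\subsection{The model}

Let $\F$ be the symmetric Fock space over $L^2(\R^3)$. We write $\Omega$ for its vacuum,
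$a(k)$ and $a^*(k)$ for the annihilation and creation operators, and $N$, $\Hf$, $\Pf$ for
the second quantizations of $1$, $|k|$, $k$. Fix $0<\alpha\le 1/2$ and a function
$\chi\in C_0^\infty(\R^3)$ supported in the unit ball, with $0\le\chi\le1$. For
$\lambda>0$ put
\begin{equation}
v(k):=\lambda\frac{\chi(k)|k|^\alpha}{\sqrt{2|k|}},\qquad
g(k):=\frac{2v(k)}{|k|},\qquad
\eps:=\|g\|_2\le\lambda\sqrt{4\pi/\alpha}.
\end{equation}
For any function $f$ of $k$ let $f_x(k):=e^{-ik\cdot x}f(k)$. The $n$-electron Hamiltonian
is
\begin{equation}
H^{(n)}:=\Hf+\sum_{i=1}^n\Big(-\tfrac12\Delta_{x_i}+a(v_{x_i})+a^*(v_{x_i})\Big)
\quad\text{on }L^2(\R^{3n};\F).
\end{equation}
By the Kato-Rellich theorem it is self-adjoint on the domain of its free part. We write
$H:=H^{(2)}$. The electrons of \cite{DP1} are bosons, so the two-electron sector of that
paper consists of the functions symmetric in $x_1,x_2$.

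Let $\Pi$ be the unitary given by $e^{i\Pf\cdot x}$ followed by the Fourier transform in
$x$. Then $\Pi H^{(1)}\Pi^*=\int^\oplus H_{P,0}\,dP$, where for $0\le\sigma\le1$
\begin{equation}
H_{P,\sigma}:=\tfrac12(P-\Pf)^2+\Hf+a(v^\sigma)+a^*(v^\sigma),\qquad
v^\sigma:=\mathbf 1_{\{|k|\ge\sigma\}}v .
\end{equation}
These operators are self-adjoint on $\mathcal D:=D(\Pf^2)\cap D(\Hf)$. We set
$E_{P,\sigma}:=\inf\operatorname{spec}H_{P,\sigma}$ and omit the index $\sigma$ when it is
zero.

\subsection{Spectral theory}

Let $S:=\{P\in\R^3:|P|<P_{\max}\}$ with $0<P_{\max}\le1/3$. The choice in \cite{DP1} is
$P_{\max}=1/6$. The following theorem, proved in Section~\ref{sec:spectral}, contains all
the spectral information that we use.

\begin{theorem}\label{thm:spectral}
There is a numerical constant $\eps_0\in(0,1/2]$ such that the following holds for
$\eps\le\eps_0$, $P,P'\in S$ and $0\le\sigma\le1$.
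\begin{enumerate}
\item[(a)] $E_{P,\sigma}$ is a simple eigenvalue. Its normalized eigenvector
$\psi_{P,\sigma}$ can be chosen with $\la\Omega,\psi_{P,\sigma}\ra>0$, and then
\[
\|\psi_{P,\sigma}-\psi_{P',\sigma}\|\le c|P-P'|,\qquad
\lim_{\sigma\to0}\psi_{P,\sigma}=\psi_P .
\]
\item[(b)] $E\in C^1(S)$ and
$|\nabla E_P-\nabla E_{P'}-(P-P')|\le\frac12|P-P'|$.
\item[(c)] $H_{P-k}+|k|-E_P\ge|k|/2$ for all $k$, and for almost all $k$
\[
a(k)\psi_P=-v(k)(H_{P-k}+|k|-E_P)^{-1}\psi_P .
\]
\item[(d)] The $n$-photon wave functions of $\psi_{P,\sigma}$ satisfy
$|f^n_{P,\sigma}(k_1,\dots,k_n)|\le g(k_1)\cdots g(k_n)/\sqrt{n!}$ almost everywhere.
Consequently,
\[
\|4^N\psi_{P,\sigma}\|\le c,\qquad \|4^Na(k)\psi_{P,\sigma}\|\le c\,g(k)
\quad\text{for almost all }k.
\]
\end{enumerate}
\end{theorem}

\subsection{Scattering theory}

In this subsection the phases of the $\psi_{P,\sigma}$ may be chosen in any way that is
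measurable in $P$ and preserves the relation $\psi_{P,\sigma}\to\psi_P$. This covers both
the choice in Theorem~\ref{thm:spectral} and the convention of \cite{DP1}. For
$h\in L^2(S)$ define
\begin{equation}
\psi_{h,\sigma}:=\Pi^*\int^\oplus h(P)\psi_{P,\sigma}\,dP,\qquad
h_t(P):=e^{-itE_P}h(P).
\end{equation}
Let $\eta^*(p)$ be the creation operator of a bare, bosonic electron. The renormalized
creation operator is
\begin{equation}
\hat\eta^*_\sigma(h):=\sum_{n\ge0}\frac1{\sqrt{n!}}\int dp\,d^{3n}k\;
h(p)f^n_{p,\sigma}(k_1,\dots,k_n)\,a^*(k_1)\cdots a^*(k_n)\,\eta^*(p-k_1-\dots-k_n).
\end{equation}
We only need products of two such operators applied to the joint vacuum of electrons and
photons, also denoted by $\Omega$. The resulting series converges, see (\ref{eta}) below.

\begin{theorem}\label{thm:main}
Fix $0<\alpha\le1/2$ and let $0<\lambda\le\eps_0\sqrt{\alpha/(4\pi)}$. For all
$h_1,h_2,h_1',h_2'\in L^2(S)$ the following holds.
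\begin{enumerate}
\item[(a)] Let $t\mapsto\sigma_t\in[0,1]$ be any function tending to zero as
$t\to\infty$. Then the norm limit
\[
\Psi^+_{h_1,h_2}:=\lim_{t\to\infty}e^{itH}\,
\hat\eta^*_{\sigma_t}(h_{1,t})\,\hat\eta^*_{\sigma_t}(h_{2,t})\,\Omega
\]
exists and does not depend on this function.
\item[(b)] The scalar products of these vectors are
\[
\la\Psi^+_{h_1,h_2},\Psi^+_{h_1',h_2'}\ra
=\la\psi_{h_1},\psi_{h_1'}\ra\la\psi_{h_2},\psi_{h_2'}\ra
+\la\psi_{h_1},\psi_{h_2'}\ra\la\psi_{h_2},\psi_{h_1'}\ra .
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{DP1} is the special case in which $h_1,h_2\in C_0^2(S)$ have
disjoint supports and $\sigma_t=t^{-\gamma}$ with $4<\gamma\le\gamma_0$. The case
$\sigma_t\equiv0$ proves the conjecture made there.

\medskip
\noindent\textbf{Standing assumptions and conventions.}
\begin{enumerate}
\item Constants $c$ are numerical. Constants $C$ may depend on $\alpha$, $\chi$ and the
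test functions. Both may change from line to line.
\item On $\F\otimes\F$, $N$ denotes the total number of photons in the two factors.
\item We call $(h_1,h_2)$ a \emph{separated pair} if $h_i\in C_0^\infty(B_i)$, where
$B_1,B_2\subset S$ are open balls of the same radius $r$ with centers at least $8r$ apart.
The sets $B_1\times B_2$ cover $S\times S$ outside the diagonal. Hence the products
$h_1\otimes h_2$ of separated pairs span a dense subspace of $L^2(S\times S)$.
\end{enumerate}

\section{Main ingredients of the proof}\label{sec:main}

The identification operator $I$ from $\F\otimes\F$ to $\F$ is defined by
$I(A\Omega\otimes B\Omega)=AB\Omega$, where $A,B$ are polynomials in creation operators.
On vectors with $j$ photons in the first factor and $n-j$ in the second, it acts as
$\binom nj^{1/2}$ times the symmetrization. Since $\sum_j\binom nj=2^n$, the
Cauchy-Schwarz inequality gives
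\begin{equation}\label{I}
\|I\xi\|\le\|2^{N/2}\xi\| ,
\end{equation}
and we extend $I$ to $D(2^{N/2})$. For single-electron vectors put
\begin{equation}\label{product}
(\Psi_1\odot\Psi_2)(x_1,x_2):=I\big(\Psi_1(x_1)\otimes\Psi_2(x_2)\big),\qquad
\|\Psi_1\odot\Psi_2\|\le\|2^{N/2}\Psi_1\|\,\|2^{N/2}\Psi_2\| .
\end{equation}
Two bare electrons created from the vacuum with wave functions $u_1,u_2$ have the joint
wave function $2^{-1/2}(u_1\otimes u_2+u_2\otimes u_1)$. As all creation operators commute,
it follows that
\begin{equation}\label{eta}
\hat\eta^*_\sigma(h_1)\hat\eta^*_\sigma(h_2)\Omega
=2^{-1/2}\big(\psi_{h_1,\sigma}\odot\psi_{h_2,\sigma}
+\psi_{h_2,\sigma}\odot\psi_{h_1,\sigma}\big).
\end{equation}
This is an identity in each photon number sector. The sum over the sectors converges by
(\ref{product}) and Theorem~\ref{thm:spectral}(d).

For the same reason, with the phases of Theorem~\ref{thm:spectral}(a), the formula
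\begin{equation}
Ju:=I(\Pi^*\otimes\Pi^*)\big[(p,q)\mapsto u(p,q)\,\psi_p\otimes\psi_q\big]
\end{equation}
defines a bounded operator $J:L^2(S\times S)\to L^2(\R^6;\F)$, and
$J(h_1\otimes h_2)=\psi_{h_1}\odot\psi_{h_2}$. Let $K$ be the bounded operator of
multiplication by $E_p+E_q$. The next two propositions are proved in
Section~\ref{sec:products}.

\begin{proposition}\label{prop:cook}
Let $u=h_1\otimes h_2$ for a separated pair. Then $Je^{-itK}u\in D(H)$, and the function
$t\mapsto(HJ-JK)e^{-itK}u$ is continuous and has integrable norm on $\R$.
\end{proposition}

\begin{proposition}\label{prop:cluster}
For all $u,u'\in L^2(S\times S)$ we have
$\lim_{t\to\infty}\la Je^{-itK}u,Je^{-itK}u'\ra=\la u,u'\ra$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first remove the cut-off. Since $\|2^{N/2}\xi\|^2\le\|\xi\|\,\|4^N\xi\|$,
Theorem~\ref{thm:spectral}(d) gives
\[
\|2^{N/2}(\psi_{h_t,\sigma}-\psi_{h_t})\|^2
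\le c\int|h(P)|^2\,\|\psi_{P,\sigma}-\psi_P\|\,dP .
\]
The right side does not depend on $t$, and it tends to zero with $\sigma$ by dominated
convergence. By (\ref{product}) and (\ref{eta}) it therefore suffices to treat
$\sigma_t\equiv0$. A change of the phase of $\psi_P$ can now be absorbed in
$h_i\in L^2(S)$, so we may use the phases of Theorem~\ref{thm:spectral}(a). The
approximating vector is then $e^{itH}Je^{-itK}u$ with
$u=2^{-1/2}(h_1\otimes h_2+h_2\otimes h_1)$.

On products of separated pairs, the derivative of $e^{itH}Je^{-itK}$ is
$ie^{itH}(HJ-JK)e^{-itK}$, which is integrable by Proposition~\ref{prop:cook}. As $J$ is
bounded, the strong limit of $e^{itH}Je^{-itK}$ exists on all of $L^2(S\times S)$. This
proves (a). By Proposition~\ref{prop:cluster} the limit is an isometry. Together with
$\la\psi_h,\psi_{h'}\ra=\la h,h'\ra$, this proves (b).
\end{proof}

\section{Products of single-electron states}\label{sec:products}

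Both propositions lead to integrals of the form
\begin{equation}\label{F}
F_t[G](p,q):=\int dk\;e^{-it(E_{p+k}+E_{q-k})}\,h_1(p+k)\,h_2(q-k)\,G(p,q,k).
\end{equation}
Here $G$ is a continuous function on $\{p+k\in S,\ q-k\in S,\ k\ne0\}$ with values in a
separable Hilbert space $\mathcal K$. We regard $F_t[G]$ as an element of
$L^2(\R^6;\mathcal K)$. The following estimate is proved in Section~\ref{sec:phase}.

\begin{lemma}\label{lem:phase}
Let $(h_1,h_2)$ be a separated pair. Suppose that $G$ vanishes for $|k|\ge L$, is locally
Lipschitz in $k$, and satisfies
\[
\|G\|\le\theta|k|^{2\alpha-2},\qquad \|\nabla_kG\|\le|k|^{2\alpha-3}
\]
for some $0<\theta\le1$. Then $\int_\R\|F_t[G]\|\,dt\le C\theta^{1/2}$, where $C$ depends
only on $h_1,h_2,L,\alpha$.
\end{lemma}

\subsection{Exchange of one photon}

\begin{proof}[Proof of Proposition~\ref{prop:cook}]
The definition of $I$ implies
\begin{equation}\label{rules}
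\begin{gathered}
\Hf I=I(\Hf\otimes1+1\otimes\Hf),\qquad a(f)I=I(a(f)\otimes1+1\otimes a(f)),\\
a^*(f)I=I(a^*(f)\otimes1)=I(1\otimes a^*(f)).
\end{gathered}
\end{equation}
Thus, for $\Psi_i:=\psi_{h_{i,t}}$,
\begin{equation}\label{leibniz}
H(\Psi_1\odot\Psi_2)=(H^{(1)}\Psi_1)\odot\Psi_2+\Psi_1\odot(H^{(1)}\Psi_2)+IX_t+IX_t',
\end{equation}
where
\[
X_t(x_1,x_2):=a(v_{x_2})\Psi_1(x_1)\otimes\Psi_2(x_2),\qquad
X_t'(x_1,x_2):=\Psi_1(x_1)\otimes a(v_{x_1})\Psi_2(x_2).
\]
The domains are checked in Lemma~\ref{lem:domain}. Since $H^{(1)}\psi_h=\psi_{Eh}$, we
obtain $(HJ-JK)e^{-itK}u=IX_t+IX_t'$. This is a bounded bilinear function of
$h_{1,t},h_{2,t}\in L^2(S)$, hence continuous in $t$. By (\ref{I}) and the symmetry between
$X_t$ and $X_t'$, it remains to show that $\|2^{N/2}X_t\|$ is integrable.

Conjugation with $e^{i\Pf\cdot x_1}$ turns $a(v_{x_2})$ into
$\int v(k)e^{ik\cdot(x_2-x_1)}a(k)\,dk$. Taking Fourier transforms and using
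Theorem~\ref{thm:spectral}(c), we find $(\Pi\otimes\Pi)X_t=F_t[G]$ with
\begin{align*}
G(p,q,k)&=v(k)\,a(k)\psi_{p+k}\otimes\psi_{q-k}\\
&=-v(k)^2\,\big(H_p+|k|-E_{p+k}\big)^{-1}\psi_{p+k}\otimes\psi_{q-k}.
\end{align*}
The equality holds almost everywhere, and we use the second line as the definition of $G$.
The resolvent has norm at most $2/|k|$. It depends on $k$ only through the Lipschitz
function $|k|-E_{p+k}$, so its gradient is $O(|k|^{-2})$. Moreover $\psi$ is Lipschitz,
$v^2=O(|k|^{2\alpha-1})$ and $\nabla v^2=O(|k|^{2\alpha-2})$. Hence
$\|\nabla_kG\|\le C|k|^{2\alpha-3}$.

Let $G_n$ be the $n$-photon component of $G$. It obeys the same gradient bound. In
addition, the first line and Theorem~\ref{thm:spectral}(d) give
\[
\|G_n\|\le c\,4^{-n}v(k)g(k)\le C4^{-n}|k|^{2\alpha-2},
\]
almost everywhere and thus everywhere by continuity. Lemma~\ref{lem:phase} with
$\theta=4^{-n}$ now yields
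\[
\int_\R\|2^{N/2}X_t\|\,dt\le\sum_{n\ge0}2^{n/2}\int_\R\|F_t[G_n]\|\,dt
\le C\sum_{n\ge0}2^{n/2}\,2^{-n}<\infty.\qedhere
\]
\end{proof}

\subsection{Clustering of scalar products}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
For $w\in L^2(S\times S;\F\otimes\F)$ in the domain of $2^{N/2}$, set
$T_tw:=I(\Pi^*\otimes\Pi^*)e^{-itK}w$. We will show that
\begin{equation}\label{Tt}
\lim_{t\to\infty}\la T_tw,T_tw'\ra=\la w,w'\ra .
\end{equation}
The proposition is the case $w=u\,\psi_p\otimes\psi_q$, $w'=u'\,\psi_p\otimes\psi_q$.

By (\ref{I}), $\|T_tw\|\le\|2^{N/2}w\|$. It is therefore enough to prove (\ref{Tt}) on a
set which is total for the norm $\|2^{N/2}\cdot\|$. The exponential vectors
$\mathcal E(f):=e^{a^*(f)}\Omega$, $f\in L^2(\R^3)$, are total in $\F$, and
$2^{N/2}\mathcal E(f)=\mathcal E(\sqrt2f)$. So we may take
\[
w=u\;\mathcal E(f_1)\otimes\mathcal E(f_2),\qquad
w'=u'\;\mathcal E(f_1')\otimes\mathcal E(f_2'),
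\]
where $u=h_1\otimes h_2$ and $u'$ are products of separated pairs.

Let $u_t$ be the inverse Fourier transform of $e^{-itK}u$, and similarly for $u'$. Then
$(T_tw)(x_1,x_2)=u_t(x_1,x_2)\,\mathcal E(f_{1,x_1}+f_{2,x_2})$. Using
$\la\mathcal E(f),\mathcal E(f')\ra=e^{\la f,f'\ra}$, we get
\[
\la T_tw,T_tw'\ra=\la w,w'\ra
+e^{\la f_1,f_1'\ra+\la f_2,f_2'\ra}\,\la u_t,\rho\,u_t'\ra ,
\]
where $\rho$ is the multiplication by $\rho(x_1-x_2)$ and
\[
\rho(x):=\exp\big(\la f_{1,x},f_2'\ra+\la f_2,f'_{1,x}\ra\big)-1 .
\]
By the Riemann-Lebesgue lemma, this function is continuous and vanishes at infinity.

It remains to show that $\|\rho\,u_t\|\to0$ for every such function. By uniform
approximation we may assume that $\rho(x)=\int G(k)e^{-ik\cdot x}dk$ with
$G\in C_0^\infty(\R^3)$. The Fourier transform of $\rho\,u_t$ is then $F_t[G]$. By
Lemma~\ref{lem:phase}, $\|\rho\,u_t\|$ is integrable in $t$. It is also Lipschitz in $t$,
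because $K$ is bounded. Hence it tends to zero.
\end{proof}

\section{A time-integrated non-stationary phase argument}\label{sec:phase}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Let $\nu$ be the unit vector pointing from the center of $B_2$ to that of $B_1$, and let
$\ell\ge8r$ be the distance between the centers. For $p'\in B_1$ and $q'\in B_2$,
Theorem~\ref{thm:spectral}(b) gives
\begin{equation}\label{velocity}
\nu\cdot(\nabla E_{p'}-\nabla E_{q'})\ge(\ell-2r)-\tfrac12(\ell+2r)\ge r .
\end{equation}
Write $k=s\nu+y$ with $y\perp\nu$. Then $F_t[G]=\int_{|y|\le L}F_{t,y}\,d^2y$, where
\[
F_{t,y}(p,q):=\int e^{-it\varphi(s)}b(s)\,ds,\qquad
\varphi:=E_{p+k}+E_{q-k},\qquad b:=h_1(p+k)h_2(q-k)G .
\]

Fix $p$, $q$ and $y\ne0$. The conditions $p+k\in B_1$, $q-k\in B_2$ define an open interval
of values of $s$, possibly empty. On this interval $b$ is Lipschitz with compact support.
Moreover $\varphi'\ge r$ by (\ref{velocity}), and $\varphi'$ has Lipschitz constant at most
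$3$. After the substitution $\tau=\varphi(s)$, the function $t\mapsto F_{t,y}(p,q)$ is the
Fourier transform of $b/\varphi'$, which belongs to $H^1(\R_\tau;\mathcal K)$. The
Plancherel theorem gives
\begin{align*}
\int\|F_{t,y}(p,q)\|^2dt&\le C\int\|b\|^2ds
\le C\theta^2\int(s^2+|y|^2)^{2\alpha-2}ds\le C\theta^2|y|^{4\alpha-3},\\
\int t^2\|F_{t,y}(p,q)\|^2dt&\le C\int\big(\|b\|^2+\|b'\|^2\big)ds
\le C\int(s^2+|y|^2)^{2\alpha-3}ds\le C|y|^{4\alpha-5}.
\end{align*}
Since $F_{t,y}(p,q)=0$ unless $|p|,|q|\le L+1$, the same bounds hold for the norm
$\|F_{t,y}\|$ in $L^2(\R^6;\mathcal K)$. By the Cauchy-Schwarz inequality, with
$\mu:=(\theta|y|)^{-1}$,
\[
\Big(\int\|F_{t,y}\|\,dt\Big)^2\le\frac\pi\mu\int(\mu^2+t^2)\|F_{t,y}\|^2dt
\le C\theta|y|^{4\alpha-4}.
\]
Therefore $\int\|F_t[G]\|\,dt\le C\theta^{1/2}\int_{|y|\le L}|y|^{2\alpha-2}d^2y$. The last
integral is finite because $\alpha>0$.
\end{proof}

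\section{Regularity of ground states}\label{sec:spectral}

In this section we prove Theorem~\ref{thm:spectral}. We assume $\eps\le1/2$ and $P\in S$.
In the four lemmas below, $\sigma\in[0,1]$ is fixed and suppressed, so that $H_P,E_P,v$
stand for $H_{P,\sigma},E_{P,\sigma},v^\sigma$. Let $\F_\sigma\subset\F$ be the Fock space
over $\{|k|\ge\sigma\}$; it reduces $H_P$. We write
\[
A:=H_P-E_P,\qquad R=R_P(k):=(H_{P-k}+|k|-E_P)^{-1}.
\]

We use three elementary facts. First, completing the square gives
$\delta\Hf+a(v)+a^*(v)\ge-\delta^{-1}\||k|^{-1/2}v\|_2^2\ge-1/(16\delta)$ for $\delta>0$.
Thus, for all $Q\in\R^3$,
\begin{equation}\label{forms}
(Q-\Pf)^2\le2H_Q+\tfrac18,\qquad \Hf\le2H_Q+\tfrac14,\qquad
E_P\le\la\Omega,H_P\Omega\ra\le\tfrac1{18}.
\end{equation}
Second, since $N\ge1$ on $\Omega^\perp$,
\begin{equation}\label{poincare}
\|\xi-\la\Omega,\xi\ra\Omega\|^2\le\|N^{1/2}\xi\|^2=\int\|a(k)\xi\|^2dk .
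\end{equation}
Third, for $\xi\in D(H_Q^2)$ and almost all $k$, we have $a(k)\xi\in\mathcal D$ and the
pull-through formula (Lemma~\ref{lem:pull})
\begin{equation}\label{pull}
(H_{Q-k}+|k|)\,a(k)\xi=a(k)H_Q\xi-v(k)\xi .
\end{equation}

\subsection{Existence and photon number bounds}

\begin{lemma}\label{lem:energy}
For all $Q\in\R^3$ we have $E_Q\ge E_P-\frac12|P-Q|$. In particular,
$\|R_P(k)\|\le2/|k|$. Moreover, $E_P$ is the bottom of the spectrum of $H_P$ on $\F_\sigma$.
\end{lemma}

\begin{proof}
Put $m_Q:=(2E_Q+\frac18)^{1/2}$. This is the infimum, over unit vectors
$\xi\in\mathcal D$, of $(\|(Q-\Pf)\xi\|^2+c_\xi)^{1/2}$, where $c_\xi\ge0$ does not depend
on $Q$. Hence $m$ has Lipschitz constant at most $1$. By (\ref{forms}), $m_P\le1/2$, so
\[
E_P-E_Q=\tfrac12(m_P^2-m_Q^2)\le m_P(m_P-m_Q)\le\tfrac12|P-Q| .
\]
The same argument applies to the restrictions $\tilde H_Q$ of $H_Q$ to $\F_\sigma$, with
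spectral infima $\tilde E_Q$. On states whose photons below the cut-off have momenta
$k_1,\dots,k_n$, the operator $H_P$ acts as
$\tilde H_{P-\sum k_i}+\sum|k_i|\ge\tilde E_P$. Thus $E_P=\tilde E_P$.
\end{proof}

\begin{lemma}\label{lem:number}
Suppose that $A\psi=0$. Then $a(k)\psi=-v(k)R_P(k)\psi$ and
\begin{equation}\label{product-bound}
\|a(k_1)\cdots a(k_n)\psi\|\le g(k_1)\cdots g(k_n)\|\psi\|
\end{equation}
almost everywhere. If $\psi\neq0$, then $E_P$ is a simple eigenvalue,
$\la\Omega,\psi\ra\ne0$, and the eigenvector $\phi_P:=\psi/\la\Omega,\psi\ra$ satisfies
$1\le\|\phi_P\|\le2$.
\end{lemma}

\begin{proof}
By induction on $n$, formula (\ref{pull}) shows that
$a(k_1)\cdots a(k_n)\psi\in\mathcal D$ almost everywhere and
\[
\Big(H_{P-\sum k_i}+\sum_i|k_i|-E_P\Big)a(k_1)\cdots a(k_n)\psi
=-\sum_iv(k_i)\prod_{j\ne i}a(k_j)\psi .
\]
(The right side lies in $\mathcal D$, so (\ref{pull}) can be applied again at the next
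step.) By Lemma~\ref{lem:energy} the operator in brackets is at least
$\frac12\sum|k_i|$. Since $v(k_i)\le\frac12|k_i|g(k_i)$, the bound (\ref{product-bound})
follows by induction. Its case $n=1$ and (\ref{poincare}) give
$\|\psi-\la\Omega,\psi\ra\Omega\|\le\frac12\|\psi\|$, which implies the remaining claims.
\end{proof}

\begin{lemma}\label{lem:gap}
For $\sigma>0$, $E_P$ is an isolated simple eigenvalue of $H_P$ on $\F_\sigma$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$ let $\mathcal L\subset\F_\sigma$ be the spectral subspace of $A$ for
$[0,\delta]$. It is non-zero by Lemma~\ref{lem:energy}. Let $\xi\in\mathcal L$. Then
$a(k)\xi=0$ for $|k|<\sigma$, while for $|k|\geq\sigma$ formula (\ref{pull}) gives
$a(k)\xi=R\,(a(k)A\xi-v(k)\xi)$. On $\F_\sigma$ we have $\sigma N\le\Hf\le2A+1$. Hence
\[
\|N^{1/2}\xi\|\le\frac2\sigma\|N^{1/2}A\xi\|+\eps\|\xi\|
\le\big(4\sigma^{-3/2}\delta+\tfrac12\big)\|\xi\| .
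\]
For small $\delta$ the factor in brackets is less than one. By (\ref{poincare}), no
non-zero vector in $\mathcal L$ is then orthogonal to $\Omega$. So $\dim\mathcal L=1$.
\end{proof}

\subsection{The first derivative}

For $\sigma>0$, the perturbation theory of isolated simple eigenvalues
\cite[Chapter VII]{Kato} applies on $\F_\sigma$. It shows that $E_P$ and $\phi_P$ are smooth
in $P\in S$, the latter also in the graph norm of $\mathcal D$. We write
$\partial_j:=\partial/\partial P_j$.

\begin{lemma}\label{lem:derivative}
If $\eps$ is smaller than a suitable numerical constant, then for all $\sigma>0$
\[
\|\partial_j\phi_P\|\le c\eps,\qquad|\partial_i\partial_jE_P-\delta_{ij}|\le c\eps .
\]
\end{lemma}

\begin{proof}
Put $\phi:=\phi_P$, $M:=\max_j\|\partial_j\phi\|$ and $V:=P-\Pf-\nabla E_P$.
Differentiating $A\phi=0$ gives
\begin{equation}\label{first}
V_j\phi=-A\,\partial_j\phi .
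\end{equation}
Let $\sigma\le|k|\le1$. Lemma~\ref{lem:energy} implies $|\nabla E_P|\le1/2$, and
(\ref{forms}) implies $(P-k-\Pf)^2\le2R^{-1}+\frac14$. Therefore
\begin{equation}\label{RV}
\|R\|\le2/|k|,\qquad\|RV_j\|=\|V_jR\|\le c/|k| .
\end{equation}

Expanding the square in $H_{P-k}$, we find $R^{-1}=A-k\cdot V+\beta$, where the number
$\beta:=|k|-k\cdot\nabla E_P+k^2/2$ lies between $|k|/2$ and $2|k|$. Thus, on
$\mathcal D$,
\begin{equation}\label{key}
RA=1+k\cdot RV-\beta R .
\end{equation}
We use this identity twice. Together with (\ref{RV}) it shows that $\|RA\|\le c$. Hence,
by (\ref{first}),
\begin{equation}\label{RVphi}
\|RV_j\phi\|\le cM .
\end{equation}
Applied to $\phi$, it gives $R\phi=\beta^{-1}(\phi+k\cdot RV\phi)$. By (\ref{RV}) and
(\ref{RVphi}) we conclude that
\begin{equation}\label{two}
\|RV_jR\phi\|\le\beta^{-1}\big(\|RV_j\phi\|+\|RV_j\|\,\|k\cdot RV\phi\|\big)\le cM/|k| .
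\end{equation}
Since $\partial_jR=-R(V_j-k_j)R$, it follows that
\[
\|\partial_j(R\phi)\|=\|R\,\partial_j\phi-RV_jR\phi+k_jR^2\phi\|\le c(1+M)/|k| .
\]

The difference quotients of $\phi$ are orthogonal to $\Omega$. Apply (\ref{poincare}) to
them, insert $a(k)\phi=-v(k)R\phi$, and pass to the limit by dominated convergence. This
gives
\[
\|\partial_j\phi\|\le\Big(\int v(k)^2\|\partial_j(R\phi)\|^2dk\Big)^{1/2}\le c\eps(1+M).
\]
As $M$ is finite, we obtain $M\le2c\eps$ whenever $c\eps\le1/2$.

Finally, differentiate (\ref{first}) and take the scalar product with $\phi$:
\[
(\partial_i\partial_jE_P-\delta_{ij})\|\phi\|^2
=\la V_i\phi,\partial_j\phi\ra+\la V_j\phi,\partial_i\phi\ra .
\]
By (\ref{forms}), $\|V_j\phi\|\le c$. This proves the second estimate.
\end{proof}

\subsection{Removal of the cut-off}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We restore the index $\sigma$. Choose $\eps_0$ so that Lemma~\ref{lem:derivative} applies
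and the Hessian of $E_{P,\sigma}$ differs from the identity by at most $1/2$ in norm.

For $f=v-v^\sigma$, the standard bound
\[
\|(a(f)+a^*(f))(\Hf+1)^{-1/2}\|\le2\||k|^{-1/2}f\|_2+\|f\|_2
\]
shows that $H_{Q,\sigma}\to H_Q$ in the norm resolvent sense as $\sigma\to0$. These
operators are uniformly bounded below, so $E_{P,\sigma}\to E_P$. Consequently the operators
$B_\sigma(k):=v^\sigma(k)R_{P,\sigma}(k)$ converge in norm for each $k\ne0$. They satisfy
$\|B_\sigma(k)\|\le g(k)$. By (\ref{poincare}) and Lemma~\ref{lem:number}, for
$\sigma,\sigma'>0$,
\[
\|\phi_{P,\sigma}-\phi_{P,\sigma'}\|\le\eps\|\phi_{P,\sigma}-\phi_{P,\sigma'}\|
+2\Big(\int\|B_\sigma(k)-B_{\sigma'}(k)\|^2dk\Big)^{1/2}.
\]
By dominated convergence, $\phi_{P,\sigma}$ has a norm limit $\phi_P$. It satisfies
$\la\Omega,\phi_P\ra=1$, and $H_P\phi_P=E_P\phi_P$ by resolvent convergence. This eigenvalue
is simple by Lemma~\ref{lem:number}.

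The Lipschitz bound from Lemma~\ref{lem:derivative} is uniform in $\sigma$ and passes to
the limit. As $\|\phi_{P,\sigma}\|\ge1$, the vectors
$\psi_{P,\sigma}:=\phi_{P,\sigma}/\|\phi_{P,\sigma}\|$ satisfy (a). The gradients
$\nabla E_{P,\sigma}$ are uniformly bounded and obey the inequality in (b). By the
Arzel\`a-Ascoli theorem a subsequence converges uniformly, which proves (b). Part (c) is
contained in Lemmas~\ref{lem:energy} and \ref{lem:number}.

For (d), use (\ref{product-bound}) and
$\sqrt{n!}\,f^n_{P,\sigma}=\la\Omega,a(k_1)\cdots a(k_n)\psi_{P,\sigma}\ra$. The wave
functions of $\psi_{P,\sigma}$ and $a(k)\psi_{P,\sigma}$ are thus dominated by those of
$\mathcal E(g)$ and $g(k)\mathcal E(g)$, respectively. Finally,
$\|4^N\mathcal E(g)\|=e^{8\eps^2}\le c$.
\end{proof}

\appendix
\section{Domain questions}

\begin{lemma}\label{lem:pull}
If $\xi\in D(H_Q^2)$, then $a(k)\xi\in\mathcal D$ and (\ref{pull}) holds for almost all $k$.
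\end{lemma}

\begin{proof}
By definition, $a(k)\xi$ is the sequence of functions
$\sqrt{n+1}\,\xi^{(n+1)}(k,\cdot)$. Since $\int|k|\,\|a(k)\xi\|^2dk=\|\Hf^{1/2}\xi\|^2$, both
$a(k)\xi$ and $a(k)H_Q\xi$ belong to $\F$ for almost all $k$. Comparing wave functions
gives (\ref{pull}) componentwise, with $H_{Q-k}$ acting by its explicit formula. Hence, for
almost all $k$,
\[
\la(H_{Q-k}+|k|)\zeta,a(k)\xi\ra=\la\zeta,a(k)H_Q\xi-v(k)\xi\ra
\]
for all $\zeta$ with finitely many photons and compactly supported wave functions. Such
vectors form a core of the self-adjoint operator $H_{Q-k}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:domain}
Let $\Psi_i=\psi_{h_i}$ with $h_i\in L^2(S)$. Then $\Psi_1\odot\Psi_2\in D(H)$ and
(\ref{leibniz}) holds.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:spectral}(d), the $n$-photon component of $\Psi_i$ has norm
$O(4^{-n})$. In this component the photon momenta are bounded by $1$ and the electron
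momentum by $n+1$, so each term of $H^{(1)}$ is bounded by $C(n+1)^2$ on it. For the
truncated vectors $\Psi_{i,n}:=\mathbf 1_{\{N\le n\}}\Psi_i$, formula (\ref{leibniz}) is
therefore a direct consequence of (\ref{rules}). As $n\to\infty$, the vectors $\Psi_{i,n}$,
$N^{1/2}\Psi_{i,n}$ and $H^{(1)}\Psi_{i,n}$ converge in the norm $\|2^{N/2}\cdot\|$. By
(\ref{I}) and $\|a(v_x)\xi\|\le\|v\|_2\|N^{1/2}\xi\|$, the product
$\Psi_{1,n}\odot\Psi_{2,n}$ and the right side of (\ref{leibniz}) converge. The lemma
follows because $H$ is closed.
\end{proof}

\end{document}
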